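# Valued fields with an endomorphism in arbitrary residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a relative quantifier elimination, in all characteristics, for σ-henselian valued difference fields that satisfy the difference analogue of Kaplansky's hypothesis. The endomorphism need not be surjective, and it may induce any automorphism of the value group. Field quantifiers reduce to quantifiers over roots of ordinary polynomials. These are unavoidable in positive residue characteristic and disappear in residue characteristic zero, where we recover a theorem of Ramello. We deduce an Ax–Kochen/Ershov principle for Hahn difference fields of positive characteristic.

## 1. Introduction

**1.1. Valued fields.** The theorems of Ax–Kochen and Ershov [AK65, Ers65] reduce the theory of a henselian valued field of residue characteristic zero to the theories of its residue field and value group. In positive residue characteristic there is a similar picture for algebraically maximal fields satisfying Kaplansky's hypothesis. In both cases, field quantifiers can be traded for quantifiers over the leading term structure RV [Kuh94, HH19]. The proofs rest on the uniqueness of maximal immediate extensions [Kap42].

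**1.2. Endomorphisms of valued fields.** The same strategy succeeds in residue characteristic zero when an automorphism σ is added. After work on prescribed actions on the value group [BMS07, Azg10, AvdD11, Pal12], Durhan and Onay [DO15] eliminated field quantifiers for an arbitrary action. Rideau [Rid17] treated mixed characteristic, relative to the whole tower of higher leading term structures. Ramello [Ram24] extended the theorem of Durhan and Onay to non-surjective endomorphisms, assuming that $\sigma(K)$ is relatively algebraically closed in $K$. His result and the recent amalgamation theorems of [DGM25] require residue characteristic zero.

**1.3. Beyond residue characteristic zero.** In characteristic $p$ the strategy breaks down. Dor and Hrushovski [DHr22] showed that maximal immediate extensions need not be unique, whatever the residue field, because σ can have essentially different lifts to an Artin–Schreier extension. They nevertheless found the model companion in equal characteristic when σ is *ω-increasing*, meaning $\sigma\gamma>n\gamma$ for all $\gamma>0$ and $n$. Dor and Halevi [DHa23] extended this to endomorphisms. Both works concern existentially closed residue fields and value groups.

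We prove a relative theorem with no restriction on the characteristics or on the automorphism of the value group. Let $p$ be the characteristic exponent of the residue field. Call a valued difference field *σ-Kaplansky* if its value group is inversive and $p$-divisible, additive difference equations are solvable in its residue field, and it satisfies a Hensel scheme in one variable (Definition 3.1). The language is that of [Ram24], with λ-functions.

**Theorem A** (Theorem 5.3). *Let $T$ be the theory of non-inversive, or of inversive, σ-Kaplansky fields of given characteristic and residue characteristic. Modulo $T$, every formula is equivalent to a finite disjunction of formulas*
$$\exists y_1\dots y_r\ \Big(\bigwedge_{i} Q_i(x,y_i)=0\ \wedge\ \psi(x,y)\Big),\tag{1.1}$$
*where $Q_i$ is an ordinary monic polynomial in $y_i$ whose coefficients are terms in $x$, and $\psi$ has no field quantifiers. In residue characteristic zero one can take $r=0$. The same holds for any enrichment of* RV.

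The non-inversive case of residue characteristic zero is the main theorem of [Ram24], whose hypothesis on $\sigma(K)$ turns out to be automatic. In positive residue characteristic, the algebraic quantifiers cannot be removed in general (Example 5.4). Outside the ω-increasing case the theorem appears to be new there even for automorphisms. Our fields are perfect with $p$-divisible value group, so we cover neither the imperfect fields of [DHa23] nor the Witt vectors.

**1.4. Consequences.** The usual transfer principles survive.

**Theorem B** (Theorem 5.5 and Corollary 5.6). *Two models of $T$ of equal characteristic are elementarily equivalent if and only if their leading term structures are. In particular, let $k$ be a difference field of characteristic $p>0$ on which every nonzero additive difference polynomial is onto, and let $\Gamma\ne0$ be a $p$-divisible ordered abelian group with an automorphism. Then the theory of the Hahn difference field $k(\!(t^\Gamma)\!)$ is determined by those of $k$ and $\Gamma$, and it is decidable if they are.*

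**1.5. The road ahead.** The Hensel scheme gives a root of a minimal difference polynomial, but σ may act wrongly on the wild extensions of the field that this root generates. We measure the error by a radius, and we show that moving to a suitable other root increases that radius. The step amounts to solving an additive system over the residue field, as in Lang's theorem [Lan56]. Only finitely many radii can occur, so the process ends.

Measuring ramification by components over shrinking polydiscs is an idea of Abbes and Saito [AS02]. Herbrand functions and torsors under vector groups are central in [DHr22]. For endomorphisms we use σ-separability [CH04, DHa23] and the density arguments of [DHa23, Ram24].

- Section 2 collects the valuation theory.
- Section 3 introduces σ-Kaplansky fields and gives examples.
- Section 4 proves the key extension step, Proposition 4.3.
- Section 5 proves the embedding lemma and Theorems A and B.

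## 2. Preliminaries

**2.1. Notation.** A valued field $K$ has value group $\Gamma_K$, residue field $k_K$ and leading term structure $\mathrm{RV}_K=K^\times/(1+\mathfrak m_K)\cup\{0\}$. The latter carries multiplication and the image of the graph of addition. We put $p=1$ in residue characteristic zero.

Closed and open balls are written $B_\gamma[a]$ and $B_\gamma(a)$. We set $\mathrm{gr}_\gamma K=B_\gamma[0]/B_\gamma(0)$; its nonzero elements are the leading terms of value γ. More generally, a *ball* is a nonempty set that contains $B_{v(a-b)}[a]$ whenever it contains $a\ne b$. A *polydisc* is a finite product of closed balls.

Write $f(X+Z)=\sum_J f_J(X)Z^J$. The *derivatives* of $f$ are the nonzero polynomials $f_J$ with $J\ne0$. An index $J$ is *additive* if $Z^J=Z_i^{p^r}$ for some $i,r$. Over an algebraically closed valued field, $f$ has no zero on the polydisc with centre $a$ and radii $\boldsymbol\gamma$ if and only if
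$$vf(a)<vf_J(a)+J\cdot\boldsymbol\gamma\quad\text{for all }J\neq0.\tag{2.1}$$
Hence $\operatorname{rv}f$ is constant on any product of balls on which $f$ has no zero.

A valued difference field carries an endomorphism σ with $\sigma^{-1}(\mathcal O)=\mathcal O$. It is *inversive* if σ is onto, and $K^{\rm inv}$ denotes its inversive hull. We write $\nabla a=(a,\sigma a,\dots,\sigma^na)$, with $n$ given by the context. For a ball $B$, we write $\nabla B$ for the product of the corresponding balls in an algebraically closed extension.

An extension $K/E$ is *σ-separable* if $E$ and $\sigma(K)$ are linearly disjoint over $\sigma(E)$. Our language has a field sort and a sort RV, each with σ, and the map rv. The sort RV may carry any additional structure. The field sort also has functions $\lambda_n^i(x_1,\dots,x_n,y)$. They are defined by $y=\sum_i\sigma(\lambda^i_n)x_i$ when the $x_i$ are linearly independent over $\sigma(K)$ and $y$ is in their span, and are $0$ otherwise. The substructures of the field sort are the difference subfields over which $K$ is σ-separable.

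**2.2. Kaplansky fields.** We call a valued field *Kaplansky* if it is algebraically maximal, its value group is $p$-divisible, and every nonzero additive polynomial is onto on its residue field.

**Fact 2.1.**
1. [Kuh06, Kuh16] *A valued field is Kaplansky if and only if it is henselian and, when $p>1$, has no finite extension of degree divisible by $p$. Such fields are tame, hence perfect and defectless. Their relatively algebraically closed subfields are Kaplansky.*
2. [Kuh94], [HH19, Appendix A] *Let $L,K$ be nontrivially valued Kaplansky fields and $\iota$ an embedding of a valued subfield of $L$ into $K$. If $\theta\colon\mathrm{RV}_L\to\mathrm{RV}_K$ is an elementary embedding compatible with $\iota$, then $\iota\cup\theta$ is an elementary map of valued fields.*

**Fact 2.2** (Kuhlmann). *Let $N$ be a valued function field of transcendence degree one over a tame field $D$.*
1. [Kuh19] *If $N/D$ is immediate, then $N\subseteq D(z)^h$ for some $z\in N$.*
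2. [Kuh10] *If $k_N/k_D$ is transcendental or $\Gamma_N/\Gamma_D$ is not torsion, then $N$ is defectless, and $k_N/k_D$ and $\Gamma_N/\Gamma_D$ are finitely generated.*

**2.3. Homogeneity.** Let $\mathbb U$ be a saturated algebraically closed valued field, larger than all other fields under consideration; assuming that it exists is harmless [HK23]. Until Section 5, "definable" means definable with parameters in the pure valued field $\mathbb U$, and $\mathrm{gr}_\gamma=\mathrm{gr}_\gamma\mathbb U$.

For a small subfield $D$, let $\mathcal G_D$ be the group of automorphisms of $\mathbb U$ fixing $D$ and $\mathrm{RV}_{\mathbb U}$ pointwise. The next statements are standard consequences of quantifier elimination, stable embeddedness and ramification theory; see [HHM06] and [CH99, Appendix].

**Fact 2.3.**
1. *Small tuples $c,c'$ are conjugate under $\mathcal G_D$ if and only if $\operatorname{rv}f(c)=\operatorname{rv}f(c')$ for all polynomials $f$ over $D$. In particular, orbits are complete types over small sets.*
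2. *$\mathcal G_D$ acts on $D^{\rm alg}$ as the ramification group of $D$. This is a pro-$p$ group that fixes every tame extension of $D^h$.*
3. *If $D$ is tame and $z\notin D^{\rm alg}$, then $\mathcal G_Dz$ is the largest ball around $z$ disjoint from $D^{\rm alg}$.*
4. *The residue field of $\mathbb U$ is a stably embedded pure algebraically closed field. In particular, $\mathrm{gr}_\gamma$ has no proper definable subgroup of finite index.*

Let $c$ be a finite tuple algebraic over $D(c_0)$. Algebraic types are isolated, so preimages of definable sets under $\mathcal G_D(c_0,c)\to\mathcal G_Dc_0$ are definable. If $\mathcal G_{D(c_0)}$ fixes $c$, then $gc_0\mapsto gc$ is the restriction of a definable function. Recall also that a polydisc has a definable generic type, given by the Gauss valuation.

**Lemma 2.4.** *Let $\pi\colon S\to\mathbf b$ be a definable finite-to-one surjection onto a polydisc. Let $\mathcal H\le\operatorname{Aut}(\mathbb U)$ preserve $\mathbf b$, commute with $\pi$, and act transitively on $S$. If $\mathcal H$ permutes the parts of a finite definable partition of $S$, then each part maps onto $\mathbf b$. If $\pi$ is bijective, there is only one part.*

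*Proof.* Some part has generic image. The group $\mathcal H$ preserves the generic type and is transitive on the parts, so every part has generic image. Hence some fibre meets every part. By transitivity, every fibre does. ∎

Call a radius δ *admissible* for $z$ over $D$ if $B_\delta[z]\subseteq\mathcal G_Dz$.

**Lemma 2.5.** *Let $D$ be tame, let $z,f\notin D^{\rm alg}$, and suppose $\mathcal G_{D(z)}$ fixes $f$. Define $\phi\colon\mathcal G_Dz\to\mathcal G_Df$ by $gz\mapsto gf$. There is an increasing bijection $\omega$ from the radii admissible for $z$ to those admissible for $f$ such that*
$$\phi(B_\delta[c])=B_{\omega\delta}[\phi c],\qquad \phi(B_\delta(c))=B_{\omega\delta}(\phi c)\qquad(c\in\mathcal G_Dz).$$
*For each δ there is a definable additive surjection $e\colon\mathrm{gr}_\delta\to\mathrm{gr}_{\omega\delta}$, with finite kernel and independent of $c$, that sends the class of $c'-c$ to the class of $\phi c'-\phi c$.*

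*Proof.* The elements $z,f$ are interalgebraic over $D$, so φ is finite-to-one. Let $B$ be a closed ball in its domain, and let $c$ be generic in $B$ over $\mathbb U$. Then $\phi c$ lies in the perfect hull of $\mathbb U(c)^h$, and $c$ is algebraic over $\mathbb U(\phi c)$. So $\mathbb U(\phi c)$ is residually transcendental over $\mathbb U$, and $\phi c$ is generic in some closed ball $B'$. Its residue class in $B'$ is a nonconstant function of that of $c$ in $B$.

By compactness, φ sends all but finitely many residue classes of $B$ into residue classes of $B'$. Also $\phi(B)$ contains all but finitely many residue classes of $B'$.

The stabilizer $\mathcal H$ of $B$ in $\mathcal G_D$ is transitive on $B$, commutes with φ, and preserves $B'$. Since it fixes RV, it acts by translations on both sets of residue classes. So $B$ has no exceptional class, and the induced map is a translate of a nonzero definable additive map $e$. Such a map is onto with finite kernel. Thus $\mathcal H$ is transitive on the residue classes of $B'$, and $\phi(B)=B'$.

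By transitivity of $\mathcal G_D$, the map $e$ and the radius $\omega\delta$ of $B'$ depend only on the radius δ of $B$. Smaller balls lie in single residue classes, so ω is strictly increasing. A preimage of a generic point of a closed ball is again residually transcendental, so ω is onto. The assertion about open balls follows by taking unions. ∎

**Lemma 2.6.** *Let $D\subseteq M$ be Kaplansky subfields of $\mathbb U$, with $D$ relatively algebraically closed in $M$ and $\operatorname{trdeg}(M/D)=1$. For every finite $A\subseteq M^{\rm alg}$ there is $z\in M\setminus D$ such that $\mathcal G_{D(z)}$ fixes $A$.*

*Proof.* The ramification group of $M$ is trivial. By compactness of Galois groups, $\mathcal G_N$ fixes $A$ for some function field $N$ with $D\subsetneq N\subseteq M$. It suffices to find $z$ with $N^h/D(z)^h$ tame. If $N/D$ is immediate, use Fact 2.2(1).

Otherwise, Hensel's lemma in $M$ shows that $k_D$ is algebraically closed in $k_N$, and that $\Gamma_N/\Gamma_D$ is torsion-free if $k_N=k_D$. So we are in the situation of Fact 2.2(2). Choose $z$ whose residue is a separating transcendence basis of $k_N/k_D$, or whose value generates $\Gamma_N/\Gamma_D$ modulo torsion. Then $D(z)$ is defectless. Since $k_D$ is perfect and $\Gamma_D$ is $p$-divisible, $N/D(z)$ has separable residue extension and ramification index prime to $p$. ∎

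**Lemma 2.7.** *Let $D\subseteq M$ be as in Lemma 2.6, let $x\in M\setminus D$, and let $D'\supseteq D$ be a small field. Suppose $\mathcal G_Dx$ contains no element algebraic over $D'$. Then each $g\in\mathcal G_D$ agrees on $M^{\rm alg}$ with an element of $\mathcal G_{D'}$.*

*Proof.* By Fact 2.3(1) it suffices to treat a finite set $A$. Take $z$ from Lemma 2.6. If some $g_1z$ with $g_1\in\mathcal G_D$ were algebraic over $D'$, then $g_1x$ would be too. So the ball $\mathcal G_Dz$ misses $D'^{\rm alg}$, and Fact 2.3(3) gives $g'\in\mathcal G_{D'}$ with $g'z=gz$. Then $g'$ and $g$ agree on $A$. ∎

## 3. σ-henselianity and the Kaplansky condition

**3.1. The axioms.** The scheme (H) below is that of [DO15, Ram24], phrased so that it makes sense in every characteristic.

**Definition 3.1.** A nontrivially valued difference field $K$ is *σ-Kaplansky* if the following hold.

- **(K1)** $\Gamma_K$ is $p$-divisible and σ is onto on $\Gamma_K$.
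- **(K2)** Every nonzero additive difference polynomial $\sum c_{ir}\sigma^i(X)^{p^r}$ over $k_K$ is onto on $k_K$. For $p=1$, only $r=0$ is allowed.
- **(H)** Let $f\in K[X_0,\dots,X_n]$ involve $X_0$, and let $B$ be a closed ball of $K$. If $f$ has a zero in $\nabla B$ and none of its derivatives has, then $f(\nabla b)=0$ for some $b\in B$.

By (2.1), these conditions form a recursive set of first-order axioms. The next computation goes back to [Kap42].

**Lemma 3.2.** *Let $f$ be nonconstant, and suppose no derivative of $f$ has a zero on the polydisc with centre $a$ and radii $\boldsymbol\gamma$. Then $\mu=\min_{J\ne0}(vf_J(a)+J\cdot\boldsymbol\gamma)$ is attained only at additive indices. Hence, for $c$ in the polydisc, the class of $f(c)-f(a)$ in $\mathrm{gr}_\mu$ is a nonzero additive polynomial $\bar f$ in the classes of the $c_i-a_i$.*

*Proof.* Suppose $I\neq0$ is not additive and $f_I(a)\ne0$. There is $0<J<I$ with $\binom IJ$ of value zero. Since $(f_J)_{I-J}=\binom IJf_I$, the polynomial $f_J$ is nonzero. Applying (2.1) to it gives $vf_J(a)+J\cdot\boldsymbol\gamma<vf_I(a)+I\cdot\boldsymbol\gamma$. ∎

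Assume (K1), and let $a\in K$ with $f(\nabla a)\ne0$. Suppose some closed ball around $a$, possibly with radius in an extension of $\Gamma_K$, satisfies the hypothesis of (H). By (2.1) and Lemma 3.2, the largest γ such that $\nabla B_\gamma[a]$ contains a zero of $f$ is
$$\max\ \sigma^{-i}\big((vf(\nabla a)-vf_J(\nabla a))/p^r\big),$$
where the maximum is over the additive indices with $Z^J=Z_i^{p^r}$ and $f_J\neq0$. We call this the *Newton radius* at $a$. It belongs to $\Gamma_K$.

**Lemma 3.3.** *Let $K$ be σ-Kaplansky.*
1. *$K$ is Kaplansky.*
2. *$K$ is dense and relatively algebraically closed in $K^{\rm inv}$, which is σ-Kaplansky. In particular, $K/\sigma(K)$ is regular.*
3. *Suppose $K\subseteq\mathbb U$ is inversive and σ is extended to an automorphism of $\mathbb U$. Let $B\subseteq\mathbb U$ be any ball meeting $K$. If a polynomial $f$ over $K$ has a zero in $\nabla B$ and none of its derivatives has, then $f(\nabla b)=0$ for some $b\in B\cap K$.*

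*Proof.* (1) Suppose $K(y)/K$ is a proper immediate algebraic extension. The balls $B_{v(y-a)}[a]$, for $a\in K$, form a chain with no common point in $K$. Take a nonzero $f\in K[X_0]$ of least degree having a zero in each of them over $K^{\rm alg}$. By (H), every sufficiently small member contains a root of $f$ in $K$. One of the finitely many roots then lies in all members, a contradiction.

(2) By (K1) and (K2), $K/\sigma(K)$ is immediate. Since $\sigma(K)\cong K$ is algebraically maximal, it is relatively algebraically closed in $K$. For $a\in\mathcal O$ and $0\ne\epsilon\in\mathfrak m$, apply (H) to $X_1-\epsilon X_0-a$ on $\mathcal O$. This gives $b\in\mathcal O$ with $\sigma b-a=\epsilon b$. After scaling, we see that $\sigma(K)$ is dense in $K$. Finally, $K^{\rm inv}$ is the increasing union of the copies $\sigma^{-n}(K)$ of $K$, and the axioms pass to this union.

(3) If $X_j$ is the first variable occurring in $f$, apply $\sigma^{-j}$ and shift the variables. We may thus assume that $X_0$ occurs. Take $a\in B\cap K$. Some closed ball around $a$ inside $B$ satisfies the hypothesis of (H). If $a$ is not a root, apply (H) at its Newton radius. ∎

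**Remark 3.4.** Let $p=1$. By (2.1), $f$ is in σ-henselian configuration at $a$ with radius γ, in the sense of [Ram24], exactly when no derivative vanishes on $\nabla B_\gamma[a]$ and γ is the Newton radius. Weakly σ-henselian fields satisfy (K1) and (K2) [Ram24, Lemma 3.8 and Corollary 3.11]. So the models of the theory $\mathrm{hVFE}_0$ of [Ram24] are exactly the non-inversive σ-Kaplansky fields of residue characteristic zero. By Lemma 3.3(2), the axiom on $\sigma(K)$ in that theory is redundant.

**3.2. Building models.**

**Proposition 3.5.**
1. *A spherically complete, nontrivially valued, inversive valued difference field satisfying* (K1) *and* (K2) *is σ-Kaplansky.*
2. *For every inversive σ-Kaplansky field $H$ there is a non-inversive one, of the same characteristics, with an elementarily equivalent leading term structure.*

*Proof.* (1) Suppose (H) fails for $f$ and $B$. For $a\in B$, let $B_a$ be the closed ball around $a$ of Newton radius. By Lemma 3.2 and (K2), there is $a'\in B_a$ with $vf(\nabla a')>vf(\nabla a)$. The derivatives have constant value on $\nabla B$, so $B_{a'}\subsetneq B_a$. If $a$ is a common point of a maximal chain of such balls, then $B_a$ lies in every member of the chain. This contradicts maximality.

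(2) Take $H$ saturated. No nonzero difference polynomial vanishes on $k_H$: one of least total degree would be additive, against (K2). We can therefore choose $x\in H$ and representatives of all nonzero leading terms so that they are jointly σ-algebraically independent. Let $K_0$ be the inversive difference field generated by the representatives.

Let $K$ consist of the coordinates of all finite tuples $y$ in $H$ that are algebraic over $K_0(x,\sigma y,\sigma^2y,\dots)$. This is a difference field with $\mathrm{RV}_K=\mathrm{RV}_H$. A root $b\in H$ given by (H) is algebraic over $K(\sigma b,\sigma^2b,\dots)$, because the leading coefficient of $f$ in $X_0$ is a derivative. So $b\in K$, and $K$ satisfies (H).

If $\sigma^{-1}x$ were a coordinate of such a tuple $y$, then $y$ would be algebraic over some $K_0(\sigma y,\dots,\sigma^Ny)$. The field $K_0(y,\sigma y,\dots)$ would have finite transcendence degree over $K_0$, although it contains all $\sigma^ix$. So $K$ is not inversive. ∎

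Part (1) applies to Hahn difference fields. More generally, it applies to a maximal immediate extension of any inversive field with (K1) and (K2), since σ extends to it by Kaplansky's uniqueness theorem. This gives examples in mixed characteristic. It also shows that the existentially closed ω-increasing fields of [DHr22] are σ-Kaplansky, since (H) is an ∀∃-scheme.

**3.3. Additive systems.** Let $p>1$, let $k$ satisfy (K2), and write Fr for Frobenius. The skew Laurent ring $R=k[\sigma^{\pm1},\mathrm{Fr}^{\pm1}]$ is a Noetherian domain, so it has a skew field of fractions. By (K2), every nonzero element of $R$ acts surjectively on $k$.

**Lemma 3.6.** *Let $A,B$ be $m\times m$ matrices over $k[\mathrm{Fr}^{\pm1}]$ with $A+B\sigma$ invertible over $\operatorname{Frac}R$. Let $S$ be a coset of an algebraic subgroup of $\mathbb G_a^m\times\mathbb G_a^m$. Suppose $S$ is defined over $k$, has dimension at least $m$, and satisfies $A\zeta+B\zeta'=0$. Then $(\zeta,\sigma\zeta)\in S$ for some $\zeta\in k^m$.*

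*Proof.* Since $k$ is perfect, the subgroup is the zero set of the additive forms over $k$ vanishing on it. These form a free module over the principal ideal domain $k[\mathrm{Fr}^{\pm1}]$, of rank $r=2m-\dim S\le m$. Choose a basis $(A_0\ B_0)$. Then $S$ is given by $A_0\zeta+B_0\zeta'=c$ with $c\in k^r$, and $(A\ B)=C(A_0\ B_0)$ for some matrix $C$.

It follows that $r=m$ and that $A_0+B_0\sigma$ is invertible over $\operatorname{Frac}R$. Clearing denominators gives $(A_0+B_0\sigma)W=dI$, with $W$ a matrix over $R$ and $0\ne d\in R$. Solve $du=c$ in $k^m$ and put $\zeta=Wu$. ∎

## 4. Setting up the embedding lemma

**4.1. The setting.** In this section:

- $L$ and $K$ are inversive σ-Kaplansky fields, and $K$ is $|L|^+$-saturated;
- $E$ is a common inversive difference subfield, relatively algebraically closed in $L$;
- $\theta\colon\mathrm{RV}_L\to\mathrm{RV}_K$ is an elementary embedding over $\mathrm{RV}_E$.

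By Fact 2.1(2), $L$ embeds in $K$ as a valued field over $E$, inducing θ. We use this to regard $L\subseteq K\subseteq\mathbb U$. Write ρ for the automorphism of $L$ and σ for that of $K$. They agree on $E$ and on $\mathrm{RV}_L$.

Put $\mathcal G=\mathcal G_E$ and extend σ to $\mathbb U$. By Fact 2.3(1), ρ extends to an automorphism in $\mathcal G\sigma$. Both σ and ρ normalize $\mathcal G$, and $\sigma\mathcal G\rho^{-1}=\mathcal G$. Facts 2.1(2) and 2.3(1), with saturation, also give the following.

> **(∗)** If $g\in\mathcal G$ maps a subfield of $L$ into $K$, then some element of $\mathcal G$ agrees with $g$ on that subfield and maps all of $L$ into $K$.

A *solution* on a ρ-stable field $M$, with $E\subseteq M\subseteq L$, is some $g\in\mathcal G$ with $gM\subseteq K$ and $g\rho=\sigma g$ on $M$. It restricts to an embedding of valued difference fields over $E$ that induces θ.

Fix $x\in L\setminus E$ and let $\mathcal B=\mathcal Gx$. This is a ball disjoint from $E^{\rm alg}$, and $\rho^i\mathcal B=\sigma^i\mathcal B$. Put $x_i=\rho^ix$. For $I\subseteq\mathbb Z$, let $M_I$ be the relative algebraic closure of $E(x_i:i\in I)$ in $L$. We say that $\mathcal B$ is of *σ-algebraic type* if some nonzero polynomial over $E$ has a zero in $\nabla\mathcal B$, and of *σ-transcendental type* otherwise.

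**4.2. Balls of σ-transcendental type.**

**Lemma 4.1.** *If $\mathcal B$ is of σ-transcendental type, then for each $a\in\mathcal B\cap K$ there is a solution on $M_{\mathbb Z}$ sending $x$ to $a$.*

*Proof.* We construct $g_n\in\mathcal G$ with $g_nL\subseteq K$, $g_nx=a$, and $g_n\rho=\sigma g_n$ on $M_{[0,n-1]}$. The element $g_0$ is given by (∗).

Given $g_n$, the element $g'=\sigma g_n\rho^{-1}$ maps $L$ into $K$ and agrees with $g_n$ on $M_{[1,n]}$. The ball $\sigma^{n+1}\mathcal B$ contains no element algebraic over $M_{[0,n]}$. Apply Lemma 2.7 to $g_n^{-1}g'$. We obtain $g_{n+1}$ agreeing with $g_n$ on $M_{[0,n]}$ and with $g'$ on $M_{[1,n+1]}$. By (∗) we may assume $g_{n+1}L\subseteq K$.

In the limit we get an equivariant embedding of $\bigcup_nM_{[0,n]}$ that preserves leading terms. It extends to the inversive hull $M_{\mathbb Z}$. ∎

**4.3. Balls of σ-algebraic type.** From now on, assume that $\mathcal B$ is of σ-algebraic type. Choose a nonzero $P\in E[X_0,\dots,X_m]$ with a zero in $\nabla\mathcal B$ such that $(m,\deg_{X_m}P,\deg P)$ is lexicographically least. Then $m\ge1$, and no derivative of $P$ has a zero in $\nabla\mathcal B$. By Lemma 3.3(3) in $L$, we may replace $x$ by another point of $\mathcal B\cap L$ and assume $P(x_0,\dots,x_m)=0$. Put $\mathbf x=(x_0,\dots,x_{m-1})$ and $M=M_{[0,m-1]}$.

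**Lemma 4.2.** *The orbit of $\mathbf x$ is $\prod_{i<m}\sigma^i\mathcal B$. The orbit of $(x_0,\dots,x_m)$ is the zero set $\Sigma$ of $P$ in $\prod_{i\le m}\sigma^i\mathcal B$. Moreover $\rho M=M$.*

*Proof.* Polynomials of smaller complexity than $P$ have constant leading term on $\nabla\mathcal B$. This gives the first assertion. Let $c$ be the leading coefficient of $P$ in $X_m$. For any $f\in E[X_0,\dots,X_m]$, write $c^Nf=qP+r$ with $\deg_{X_m}r<\deg_{X_m}P$. This shows that $\operatorname{rv}f$ is constant on Σ.

Finally, $x_m\in M$, so $\rho M\subseteq M$. Both fields are relatively algebraically closed in $L$ and have transcendence degree $m$ over $E$, so they are equal. ∎

**Proposition 4.3.** *There is a solution on $M$.*

For $p=1$ this is immediate. Take $a\in\mathcal B\cap K$ with $P(\nabla a)=0$, and take $g\in\mathcal G$ with $gL\subseteq K$ and $g(x_0,\dots,x_m)=\nabla a$. Then $g\rho$ and $\sigma g$ agree on $E(\mathbf x)$, hence on $M$ by Fact 2.3(2). For the rest of the section we assume $p>1$.

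**4.4. Moving along coordinate lines.** Fix a finite normal extension $F$ of $E(\mathbf x)$ in $\mathbb U$, and put
$$Y=\{g|_F:g\in\mathcal G\},\qquad \pi\colon Y\to\prod_{i<m}\sigma^i\mathcal B,\quad\pi\iota=\iota\mathbf x .$$
We identify $\iota\in Y$ with its values on a finite generating tuple. Let Π be the finite $p$-group induced on $F$ by $\mathcal G_{E(\mathbf x)}$. It acts on $Y$ on the right, simply transitively on each fibre of π. The group $\mathcal G$ acts transitively on the left.

For $i<m$ let $D_i=M_{[0,m-1]\setminus\{i\}}$. By Lemma 2.6, choose $z_i\in M$ such that $\mathcal G_{D_i(z_i)}$ fixes $F$. The ball $\sigma^i\mathcal B$ contains no element algebraic over $D_i$, so it is the $\mathcal G_{D_i}$-orbit of $x_i$. Let $\omega_i$ and $e_i$ be given by Lemma 2.5 for $z_i\mapsto x_i$.

Let γ be admissible for $x_i$, and put $\delta=\omega_i^{-1}\gamma$. An *$i$-move of radius γ and parameter $\zeta\in\mathrm{gr}_\delta$* is a pair $(g|_F,gg'|_F)$ where $g\in\mathcal G$, $g'\in\mathcal G_{D_i}$, and $g'z_i-z_i\in B_\delta[0]$ has class ζ. Such a move changes only the $i$-th coordinate of π, by an element of class $e_i\zeta$.

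Moves involve only $z_i$ and finitely many other elements algebraic over $F$. By the remarks after Fact 2.3, they are definable over any polydisc, uniformly in the radius and the parameter.

**Lemma 4.4.**
1. *Moves, with their radii and parameters, are preserved by $\mathcal G$ and by $\Pi$. In the definition of a move starting at $\iota$, one may use any $g$ extending $\iota$.*
2. *The $i$-moves of radius γ form an equivalence relation, and parameters add under composition. The class of $\iota$ maps onto $B_\gamma[\iota x_i]$.*
3. *Any two points of $Y$ are joined by a chain of moves.*

*Proof.* (1) Invariance under $\mathcal G$ is clear. Put $z=z_i$, and let $\Lambda_\zeta(z)$ be the set of restrictions $g'|_F$ allowed for the parameter ζ. For $h\in\mathcal G_{E(\mathbf x)}$ we have $h^{-1}\Lambda_\zeta(z)h=\Lambda_\zeta(h^{-1}z)$. Both remaining assertions follow once we show that this set equals $\Lambda_\zeta(z)$.

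Choose $u$ such that $\mathcal G_{D_i(u)}$ fixes $z$ and $h^{-1}z$. The map $u\mapsto x_i$ factors through both elements. Since $h$ fixes RV, the maps $z\mapsto x_i$ and $h^{-1}z\mapsto x_i$ have the same $\omega_i$ and $e_i$. So $u\mapsto z$ and $u\mapsto h^{-1}z$ send the same radius to δ. Their additive maps differ by a definable homomorphism into the finite group $\ker e_i$, so they are equal, say to $\ell$. By Lemma 2.5, both sets consist of the $g'|_F$ for which the class of $g'u-u$ lies in $\ell^{-1}\zeta$.

(2) Use (1), Lemma 2.5, and the identity $g'g''z-z=g'(g''z-z)+(g'z-z)$.

(3) Suppose $g\in\mathcal G$ fixes $M_{[0,j-1]}$. By Lemma 2.7, some $g_j\in\mathcal G_{D_j}$ agrees with $g$ on $M_{[0,j]}$. By induction, every $g\in\mathcal G$ agrees on $M$, hence on $F$, with a product $g_0\cdots g_{m-1}$ where $g_j\in\mathcal G_{D_j}$. The partial products give the chain. ∎

For admissible radii $\boldsymbol\gamma=(\gamma_i)_{i<m}$, let $U_{\boldsymbol\gamma}$ be the equivalence relation generated by the $i$-moves of radius $\gamma_i$. A *loop* is a move within a fibre of π. The $h\in\Pi$ for which $(\iota,\iota h)$ is an $i$-move of radius $\gamma_i$ form a normal subgroup, independent of $\iota$. Let $\Pi_{\boldsymbol\gamma}$ be the product of these $m$ subgroups.

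**Lemma 4.5.** *$(\iota,\iota h)\in U_{\boldsymbol\gamma}$ if and only if $h\in\Pi_{\boldsymbol\gamma}$.*

*Proof.* One direction is clear. For the other, work in $Y/\Pi_{\boldsymbol\gamma}$ over a polydisc $\mathbf b$ of radii $\boldsymbol\gamma$. There, each class of $i$-moves maps bijectively onto a closed ball. Starting at $\iota$ and adjusting the coordinates in order therefore defines a section $s_\iota$ over $\mathbf b$. These sections are uniformly definable, and $s_{\iota h}=s_\iota h$.

Put $\iota\sim\kappa$ if $s_\iota=s_\kappa$ generically. This relation is definable and $\mathcal G$-invariant. It has finitely many classes over $\mathbf b$, since two definable sections differ generically by a constant element of $\Pi/\Pi_{\boldsymbol\gamma}$. It also separates the points of each fibre.

The stabilizer in $\mathcal G$ of a class of $i$-moves is transitive on that class. By Lemma 2.4, the class lies within one ∼-class. So chains of moves preserve ∼, and they cannot join distinct points of a fibre. ∎

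Thus a $U_{\boldsymbol\gamma}$-class maps onto a polydisc, and its fibres are $\Pi_{\boldsymbol\gamma}$-orbits. Equivalent points are joined by one move in each direction followed by one loop in each direction. In particular, the classes are definable.

**Corollary 4.6.** *Let $\iota\ne\kappa$ lie over points of $K^{\rm alg}$. The admissible $\boldsymbol\gamma$ with $(\iota,\kappa)\in U_{\boldsymbol\gamma}$ form a finite union of sets $\{\boldsymbol\gamma:\gamma_i\le c_i\text{ for all }i\}$. In each set, every $c_i$ is either $\infty$ or an admissible element of $\mathbb Q\Gamma_K$, and not all are $\infty$.*

*Proof.* There are finitely many chains from $\iota$ to κ of the shape just described, and their points lie over $K^{\rm alg}$. A nontrivial move in such a chain comes from finitely many values of $g'z_i$, so it has a largest radius. This radius is fixed by $\operatorname{Aut}(\mathbb U/K^{\rm alg})$, so it lies in $\mathbb Q\Gamma_K$. ∎

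Let $U^+$ be the union of the $U_{\boldsymbol\gamma'}$ with $\gamma_i'>\gamma_i$ for all $i$, and let $\Pi^+$ be the union of the groups $\Pi_{\boldsymbol\gamma'}$. Each $U^+$-class maps onto a product of open balls, and its fibres are $\Pi^+$-orbits. Put $\delta_i=\omega_i^{-1}\gamma_i$ and $V=\prod_{i<m}\mathrm{gr}_{\delta_i}$.

**Lemma 4.7.** *Moves induce an action of $V$ on $Y/U^+$ that commutes with $\mathcal G$. Its orbits correspond to the $U_{\boldsymbol\gamma}$-classes.*

*Proof.* Fix $\zeta\in\mathrm{gr}_{\delta_i}$. Two moves from $\iota$ with parameter ζ have endpoints that differ by a move with parameter $0$. These endpoints therefore define a single $U^+$-class $\zeta\iota$. The map $\iota\mapsto\zeta\iota$ commutes with $\mathcal G$ and Π, so it factors through $Y/\Pi^+$.

In $Y/\Pi^+$, a class of $j$-moves of radius $\gamma_j'>\gamma_j$ maps bijectively onto a closed ball. On this class, $\zeta\iota$ stays over one product of open balls, so it takes finitely many values. It is constant by Lemma 2.4. We thus obtain an action of each $\mathrm{gr}_{\delta_i}$ on $Y/U^+$.

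The commutator of $\zeta\in\mathrm{gr}_{\delta_i}$ and $\eta\in\mathrm{gr}_{\delta_j}$ preserves the projection of each class and commutes with the transitive group $\mathcal G$. So it is right multiplication by some $h(\zeta,\eta)\in\Pi/\Pi^+$. Right multiplications commute with both actions, so $\zeta\mapsto h(\zeta,\eta)$ is a definable homomorphism to a finite group. It is trivial by Fact 2.3(4). The assertion about orbits follows from the definition of $U_{\boldsymbol\gamma}$. ∎

**4.5. Rational points.** Let $\mathfrak g=\operatorname{Aut}(\mathbb U/K)$. Its fixed field is $K$, since $K$ is perfect and henselian. It acts on $Y$ by $\iota\mapsto s\iota s^{-1}$. Call $\iota$ *rational* if it is fixed; then $\iota(F\cap M)\subseteq K$. Since $s\in\mathfrak g$ fixes $D_i$ and $z_i$, it sends moves of radius γ and parameter ζ to moves of radius $s\gamma$ and parameter $s\zeta$.

**Lemma 4.8.** *Let $\boldsymbol\gamma$ be admissible, with entries in $\mathbb Q\Gamma_K$.*
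1. *Let $C$ be $Y$ or a $\mathfrak g$-stable $U^+$-class. Then $C$ has a rational point over every $K$-point of $\pi(C)$.*
2. *$\delta_i\in\mathbb Q\Gamma_K$, and $\delta_i\in\Gamma_K$ if and only if $\gamma_i\in\Gamma_K$. If $\delta_i\notin\Gamma_K$, then $\mathfrak g$ fixes no nonzero element of $\mathrm{gr}_{\delta_i}K^{\rm alg}$.*

*Proof.* (1) The fibre is a torsor under the $p$-group Π or $\Pi^+$. The group $\mathfrak g$ acts compatibly on the fibre and on that group, through a finite quotient of $\operatorname{Gal}(K^{\rm alg}/K)$. This quotient has order prime to $p$. By Glauberman's lemma, a coprime action of this kind has a fixed point [Isa76, Lemma 13.8].

(2) The map $z_i\mapsto x_i$ of Lemma 2.5 commutes with $\mathfrak g$. So $\delta_i$ is fixed by $\mathfrak g$ and lies in $\mathbb Q\Gamma_K$. If $\delta_i\in\Gamma_K$, displace $z_i$ by an element of $K$ whose class is outside $\ker e_i$. The image moves by an element of $K$ of value $\gamma_i$, so $\gamma_i\in\Gamma_K$.

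If $\delta_i\notin\Gamma_K$, some element of the inertia group of $K$ multiplies $\mathrm{gr}_{\delta_i}K^{\rm alg}$ by a root of unity $\epsilon\ne1$. This proves the last assertion. If also $\gamma_i\in\Gamma_K$, that element acts trivially on $\mathrm{gr}_{\gamma_i}K^{\rm alg}$. Then $e_i$ kills the infinite set $(\epsilon-1)\mathrm{gr}_{\delta_i}K^{\rm alg}$, which is impossible. ∎

**4.6. Correcting a root.**

*Proof of Proposition 4.3.* The constructions above also apply to $(x_1,\dots,x_m)$, the field $\rho F$ and the elements $\rho z_i$. They give a space $Y'$. The bijection
$$\tau\colon Y\to Y',\qquad\tau\iota=\sigma\iota\rho^{-1}$$
carries moves to moves, applying σ to radii and parameters.

It also preserves rationality. Indeed, for $s\in\mathfrak g$, the automorphisms $\sigma^{-1}s\sigma\in\mathfrak g$ and $\rho^{-1}s\rho$ both fix $M$ and agree on RV. Since $M$ is tame, they agree on $M^{\rm alg}$.

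Let $\Delta=\{(g|_F,g|_{\rho F}):g\in\mathcal G\}$. This is a $\mathfrak g$-stable $\mathcal G$-orbit in $Y\times Y'$, and it maps finite-to-one onto Σ. We shall find a rational $\iota$ with $(\iota,\tau\iota)\in\Delta$.

Let $\mathcal R$ be the set of rational points of $Y$ lying over $(a,\dots,\sigma^{m-1}a)$ for some $a\in\mathcal B\cap K$ with $P(\nabla a)=0$. It is nonempty by Lemmas 3.3(3) and 4.8(1). For $\iota\in\mathcal R$, the pair $(\iota,\tau\iota)$ lies over $\nabla a\in\Sigma$.

For γ admissible for $x$, let $U_\gamma$ be the relation on $Y$ with radii $(\gamma,\dots,\sigma^{m-1}\gamma)$, and let $U'_\gamma$ be its image under τ. Call γ *good* for $\iota\in\mathcal R$ if
$$W=\Delta\cap\big(U_\gamma(\iota)\times U'_\gamma(\tau\iota)\big)\neq\varnothing .$$
Good radii exist by Lemma 4.4(3). Suppose, for a contradiction, that $(\iota,\tau\iota)\notin\Delta$ for all $\iota\in\mathcal R$.

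**Step 1.** *If γ is good, there is a variable $X_i$ occurring in $P$ such that $W$ projects onto $\prod_{j\le m,\,j\ne i}B_{\sigma^j\gamma}[\sigma^ja]$.*

Apply Lemma 3.2 to $P$ on $\mathbf b=\nabla B_\gamma[a]$. Choose $i$ such that a power of $Z_i$ attains the minimum μ. We have $vP\ge\mu$ on $\mathbf b$, and the derivatives have constant value there. By (2.1), every line in $\mathbf b$ in direction $i$ contains a zero of $P$, and it contains only finitely many.

So the part of Δ over $\mathbf b$ maps finite-to-one onto the stated polydisc. The stabilizer of $\mathbf b$ in $\mathcal G$ acts transitively on it and permutes the finitely many parts cut out by $U_\gamma\times U'_\gamma$. Now apply Lemma 2.4.

**Step 2.** *Each $\iota\in\mathcal R$ has a largest good radius. It lies in $\mathbb Q\Gamma_K$, and only finitely many values occur as $\iota$ varies.*

Consider the lines through $\nabla a$ in the directions of the variables occurring in $P$. Since no derivative vanishes at $\nabla a$, the polynomial $P$ is nonzero on each line. So Δ has finitely many points over these lines, all lying over $K^{\rm alg}$. None of them equals $(\iota,\tau\iota)$.

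By Step 1, γ is good exactly when $U_\gamma(\iota)\times U_\gamma'(\tau\iota)$ contains one of these points. Corollary 4.6 gives a largest such γ, and it lies in $\mathbb Q\Gamma_K$. It depends only on the $\mathcal G$-orbit of $(\iota,\tau\iota)$. The pairs lying over Σ form finitely many orbits, which proves the last assertion.

Choose $\iota\in\mathcal R$ whose largest good radius γ is maximal. Let $U^+$ and $V$ be attached to $U_\gamma$ as in Lemma 4.7, and let $U'^+$ and $V'=\sigma V$ be attached to $U'_\gamma$. Put
$$S=\{(\zeta,\zeta')\in V\times V':\ \zeta U^+(\iota)\times\zeta'U'^+(\tau\iota)\text{ meets }\Delta\}.$$
This set is nonempty, definable and $\mathfrak g$-stable. The image of Δ in $Y/U^+\times Y'/U'^+$ is a single $\mathcal G$-orbit. Since $V\times V'$ commutes with $\mathcal G$, each translate of this image is equal to it or disjoint from it. Hence $S$ is a coset of a definable subgroup.

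**Step 3.** *There is $\zeta\in V$, fixed by $\mathfrak g$, with $(\zeta,\sigma\zeta)\in S$.*

Suppose first that $\gamma\notin\Gamma_K$. By Lemma 4.8(2), none of the $\delta_i$ or $\sigma\delta_i$ lies in $\Gamma_K$. The coset $S$ is $K$-definable, so it has a point over $K^{\rm alg}$. The Galois orbit of this point has size prime to $p$. Its average is a fixed point of $S$, which must be $0$. Take $\zeta=0$.

Now suppose $\gamma\in\Gamma_K$. Then all $\delta_i\in\Gamma_K$. Identify the graded pieces with the residue field, using elements of $K$ of values $\gamma$ and $\delta_i$ and their images under powers of σ. Then $S$ is defined over $k_K$, and each $e_i$ is a nonzero element of $k_K[\mathrm{Fr}^{\pm1}]$. The corresponding maps for $Y'$ are the $e_i^\sigma$, where $e_i^\sigma\sigma=\sigma e_i$.

Every point of Δ lies over Σ. So every $(\zeta,\zeta')\in S$ satisfies the $m$ equations
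$$e_i\zeta_i=e^\sigma_{i-1}\zeta'_{i-1}\quad(0<i<m),\qquad \bar P(e_0\zeta_0,\dots,e_{m-1}\zeta_{m-1},e_{m-1}^\sigma\zeta'_{m-1})=0,\tag{4.1}$$
where $\bar P$ is the nonzero additive polynomial of Lemma 3.2. By Step 1, $\dim S\ge m$.

Substitute $\zeta'=\sigma\zeta$ in (4.1). A solution in $(\operatorname{Frac}R)^m$ satisfies $e_i\zeta_i=\sigma^ie_0\zeta_0$. The last equation then reads $d\,e_0\zeta_0=0$, where $d\in R$ represents $\bar P(\nabla X)$ and is nonzero. So the only solution is zero, and the matrix of the system is invertible. Lemma 3.6 gives the required ζ.

**Step 4.** *The radius γ is not maximal.*

The class $C=\zeta U^+(\iota)$ is $\mathfrak g$-stable, and $C\times\tau C$ meets Δ. If $\zeta=0$, put $a_1=a$. Otherwise choose $a_1\in K$ such that $a_1-a$ has class $e_0\zeta_0$. Let $B=B_\gamma(a_1)\subseteq\mathcal B$.

Since $e_i\zeta_i=\sigma^ie_0\zeta_0$, the classes $C$ and $\tau C$ project onto $\prod_{i<m}\sigma^iB$ and $\prod_{0<i\le m}\sigma^iB$. Hence $P$ has a zero in $\nabla B$. Lemma 3.3(3) gives $a_2\in B\cap K$ with $P(\nabla a_2)=0$, and Lemma 4.8(1) gives $\iota_2\in C\cap\mathcal R$ over it.

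Now $C$ is the union of the classes $U_{\gamma'}(\iota_2)$ for $\gamma'>\gamma$, and similarly for $\tau C$. So some $\gamma'>\gamma$ is good for $\iota_2$. This is the desired contradiction.

We have shown that, for every $F$, some $g\in\mathcal G$ maps $F\cap M$ into $K$ and satisfies $g\rho=\sigma g$ on $F$. Every finite subset of $M$ lies in such an $F$. Saturation of $K$ now gives an equivariant embedding $M\to K$ over $E$ that preserves leading terms. By Fact 2.3(1), it is induced by a solution. ∎

## 5. The embedding lemma and Ax–Kochen/Ershov

**5.1. The embedding lemma.** We begin with automorphisms, keeping some freedom in the choice of the embedding.

**Proposition 5.1.** *Let $L,K,E,\theta$ be as in §4.1. There is an embedding of valued difference fields $\iota\colon L\to K$ over $E$ inducing θ. If $t_1,\dots,t_r\in L$ are σ-algebraically independent over $E$, we can choose each $\iota t_j$ in a prescribed dense subset of $K$, which may depend on $\iota t_1,\dots,\iota t_{j-1}$.*

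*Proof.* We enlarge $E$ by transfinite induction, using Lemma 4.1 and Proposition 4.3. The base stays inversive and relatively algebraically closed in $L$, including at limit stages.

Treat $t_1,\dots,t_r$ first, in order. As long as the ball of $t_j$ over the current base is of σ-algebraic type, apply Proposition 4.3. Each application is a proper σ-algebraic extension, so $t_j$ stays outside the base, and the process must stop. The ball is then of σ-transcendental type. By saturation it contains a closed ball of $K$, so it meets the prescribed dense set. Apply Lemma 4.1.

After $t_r$, continue with arbitrary elements until $L$ is exhausted. ∎

We use the standard fact that a regular extension that is free from another field is linearly disjoint from it.

**Lemma 5.2** (Embedding lemma). *Let $L,K$ be σ-Kaplansky, with $K$ non-inversive if $L$ is non-inversive. Let $E$ be a common difference subfield, relatively algebraically closed in $L$, with $L/E$ and $K/E$ σ-separable. Let $\theta\colon\mathrm{RV}_L\to\mathrm{RV}_K$ be an elementary embedding over $\mathrm{RV}_E$. Then there are $K^*\succeq K$ and an embedding $\iota\colon L\to K^*$ over $E$, inducing θ, with $K^*/\iota L$ σ-separable.*

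*Proof.* Let $(\mathbb K,K^*)$ be an $|L|^+$-saturated elementary extension of the pair $(K^{\rm inv},K)$. Then $K^*$ is dense in $\mathbb K$, and the following holds.

> **(†)** A finite tuple $y$ from $\mathbb K$ that is algebraic over $K^*(\sigma y,\dots,\sigma^Ny)$ lies in $K^*$.

This is a first-order scheme, so it suffices to check it in $(K^{\rm inv},K)$. If $y$ lies in $\sigma^{-n}(K)$ with $n\geq1$, then it is algebraic over $\sigma^{-(n-1)}(K)$. By Lemma 3.3(2) it lies in that field, and we conclude by induction.

**Step 1.** *Reduction to finite tuples.* Let $Z$ be a transcendence basis of $L$ over $E\sigma(L)$. It suffices to find an embedding $\iota\colon L\to K^*$ over $E$, inducing θ, with $\iota Z$ algebraically independent over $E\sigma(K^*)$.

Indeed, $E(\iota Z)$ is then free from $\sigma(K^*)$ over $\sigma(E)$. So $\iota L$ is free from $\sigma(K^*)$ over $\sigma(\iota L)$. Since $L/\sigma(L)$ is regular, they are linearly disjoint.

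By saturation, it is enough to meet the requirements that concern a given finite tuple $y$ from $L$.

**Step 2.** *A separating tuple.* Put $F_n=E(\sigma^iy:i\ge n)$. Choose a transcendence basis $t\subseteq y$ of $F_0/F_1$ that contains $Z\cap y$.

We claim that $\sigma^nt$ is algebraically independent over $F_{n+1}$ for every $n$. If this holds for $n-1$, then $\sigma^nt$ is independent over $\sigma(F_n)$. Both lie in $\sigma(L)$, which is free from $E$ over $\sigma(E)$. So $\sigma^nt$ is independent over $E\sigma(F_n)=F_{n+1}$.

It follows that $t$ is σ-algebraically independent over $E$, and hence over $E^{\rm inv}$.

**Step 3.** *The embedding.* Apply Proposition 5.1 to $L^{\rm inv}$, $\mathbb K$ and $E^{\rm inv}$, sending $t$ into $K^*$. When $t_j\in Z$, require also that $\iota t_j$ be transcendental over $E\sigma(K^*)(\iota t_1,\dots,\iota t_{j-1})$.

These requirements define dense sets. Indeed, if $Z\ne\varnothing$, then $K$ is not inversive, so it is transcendental over $\sigma(K)$. By saturation, $K^*/\sigma(K^*)$ has transcendence degree greater than $|L|$. Given $a\in K^*$, take $s\in K^*$ transcendental over the displayed field with $a$ adjoined. Then the elements $a+\sigma(c)s$, for $0\ne c\in K^*$, are as required and come arbitrarily close to $a$.

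Finally, $y$ is algebraic over $F_1(t)$. So $\iota y$ lies in $K^*$ by (†). ∎

**Theorem 5.3.** *Let $T$ be as in Theorem A, with any enrichment of* RV. *Modulo $T$, every formula is equivalent to a finite disjunction of formulas of the form* (1.1). *If $p=1$, every formula is equivalent to one without field quantifiers.*

*Proof.* We first show that a σ-separable extension $L\subseteq K$ of models with $\mathrm{RV}_L\preceq\mathrm{RV}_K$ is elementary. By Fact 2.1(2), $L$ is relatively algebraically closed in $K$. So Lemma 5.2 embeds $K$ over $L$ in an elementary extension of $L$, and this embedding is again σ-separable and elementary on RV. Iterating gives two interleaved elementary chains with the same union. Hence $L\preceq K$.

Now let $a$ and $a'$ be tuples from models $L$ and $K$, with $K$ sufficiently saturated. Let $E_0$ be the field sort of the substructure generated by $a$, and let $E$ be its relative algebraic closure in $L$. By Lemma 3.3(2), $E/\sigma(E)$ is regular. Since $E/E_0$ is algebraic, $E$ is free from $\sigma(L)$ over $\sigma(E)$. So $L/E$ is σ-separable.

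Suppose every formula (1.1) true of $a$ is true of $a'$. These formulas are closed under conjunction. Saturation therefore gives an embedding $E\to K$ that, together with $a\mapsto a'$, preserves all formulas without field quantifiers. In particular it is σ-separable. The induced partial map on RV is elementary, so it extends to an elementary embedding θ.

By Lemma 5.2 and the first paragraph, $a$ and $a'$ have the same type. The first assertion follows by compactness.

For $p=1$, assume only that $a$ and $a'$ satisfy the same formulas without field quantifiers. We get a σ-separable embedding $E_0\to K$ and a compatible elementary θ. By Fact 2.1(2), it extends to a valued field embedding $\iota\colon E\to K$ inducing θ. The maps $\iota\sigma$ and $\sigma\iota$ agree on $E_0$ and on leading terms, so they are equal by Fact 2.3(2). As above, regularity of $E/\sigma(E)$ shows that $K/\iota E$ is σ-separable. We conclude as before. ∎

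The following is a simple instance of the twisted Artin–Schreier obstruction of [DHr22].

**Example 5.4.** Let $k$ be an existentially closed difference field of characteristic $p$. Let σ act on $k(\!(t^{\mathbb Q})\!)$ through the coefficients. Choose $d\in k$ with $\sigma d=d+1$.

The elements $a=t^{-1}$ and $a'=t^{-1}+d^p-d$ are fixed by σ, and $\operatorname{rv}f(a)=\operatorname{rv}f(a')$ for all $f\in\mathbb F_p[X]$. So they satisfy the same formulas without field quantifiers. The roots of $Y^p-Y=a$ are $\sum_{n\ge1}t^{-1/p^n}+\mathbb F_p$, and these are fixed by σ. The roots of $Y^p-Y=a'$ are their translates by $d$, and these are not.

**5.2. Ax–Kochen/Ershov.**

**Theorem 5.5.** *Let $L,K$ be models of $T$.*
1. *If $K/L$ is a σ-separable extension, then $L\preceq K$ if and only if $\mathrm{RV}_L\preceq\mathrm{RV}_K$.*
2. *In equal characteristic, $L\equiv K$ if and only if $\mathrm{RV}_L\equiv\mathrm{RV}_K$.*
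3. *In mixed characteristic, $L\equiv K$ if some isomorphism of valued difference fields between their relative algebraic closures of $\mathbb Q$ induces a partial elementary map from $\mathrm{RV}_L$ to $\mathrm{RV}_K$.*
4. RV *is stably embedded, and its induced structure is its own.*

*Proof.* Part (1) was shown in the proof of Theorem 5.3.

For (2) and (3), pass to a saturated elementary extension of $K$, and let $E$ be the relative algebraic closure of the prime field in $L$. It is inversive, so all its extensions are σ-separable. In case (3), extend the given map to an elementary θ, and apply Lemma 5.2 and (1).

In case (2), choose any elementary θ. Fact 2.1(2) gives a compatible valued field embedding of $E$. It commutes with σ, because rv is injective on the elements algebraic over the prime field. Conclude in the same way.

For (4), fix the field variables in (1.1). The $y_i$ then range over a finite set, so the formula becomes a finite disjunction of RV-formulas with parameters in RV. ∎

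**Corollary 5.6.** *The theory of a σ-Kaplansky field of equal characteristic with a σ-equivariant angular component is determined by the theories of its residue difference field and ordered value difference group, and by whether σ is onto. It is decidable if those two theories are. This applies to $k(\!(t^\Gamma)\!)$ whenever $k$ satisfies* (K2) *and $\Gamma\neq0$ satisfies* (K1).

*Proof.* An equivariant angular component is an enrichment of RV that identifies its multiplicative group with $k^\times\times\Gamma$. The enriched structure is bi-interpretable with the disjoint pair $(k,\Gamma)$. By Theorem 5.5(2), adding the theories of $k$ and Γ to our recursive axioms gives a complete theory. Hahn fields are σ-Kaplansky by Proposition 3.5(1), and the leading coefficient is an equivariant angular component. ∎
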